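\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fpt}{\mathsf{FPT}}
\newcommand{\aw}{\mathsf{AW}[*]}

\title{Delineation of Some Geometric Graphs by Sorting and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geniet, Kim, and Meijer [SoCG '26] showed that twin-width decides the tractability of first-order model checking in hereditary classes of circular arc graphs, and of non-degenerate axis-parallel segment graphs with lengths in a fixed finite set.

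We give one short proof for all these classes. The vertices are grouped into cells carrying two linear orderings, and we bubble-sort each ordering towards the other for as long as the graph permits. If a large grid survives in some cell, the pigeonhole principle turns it into an obstruction to tractability. If none does, twin-width is bounded by counting.
\end{abstract}

\section{Introduction}
In \emph{first-order (FO) model checking}, the input is a graph~$G$ and an FO sentence~$\phi$, and the task is to decide if~$\phi$ holds in~$G$. The problem is \emph{fixed parameter tractable} (FPT) in a class of graphs if it can be solved there in time $f(|\phi|)\cdot|G|^{O(1)}$. The standard hypothesis $\fpt\neq\aw$ says that this fails in the class of all graphs.

Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1} gave an FPT algorithm for graphs supplied with a witness of bounded \emph{twin-width}. In several settings, no other hereditary class is tractable. This is so for ordered graphs~\cite{tww4}, interval graphs~\cite{tww8,HP}, and circle graphs~\cite{HP}, and the phenomenon was named \emph{delineation} in~\cite{tww8}. Geniet, Kim, and Meijer added the following cases, settling questions from~\cite{tww8,Hgraphs}. A family of axis-parallel segments is \emph{non-degenerate} if parallel segments in it are disjoint.

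\begin{theorem}[{\cite[Theorem~1]{GKM}}]\label{thm:main}
Suppose that $\fpt\neq\aw$, and let~$\Cc$ be a hereditary class of intersection graphs of
\begin{enumerate}
  \item arcs of a circle, or
  \item non-degenerate families of axis-parallel unit segments, or
  \item non-degenerate families of axis-parallel segments, with lengths taken from a fixed finite set~$L$ of positive reals.
\end{enumerate}
Then FO model checking is FPT in~$\Cc$ exactly when~$\Cc$ has bounded twin-width. In the last two cases, the input graph comes with a representation by such segments.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. Like the original, it also shows unconditionally that in these three cases, bounded twin-width is equivalent to \emph{monadic dependence} (see Section~\ref{sec:FO}). Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT26} recently proved that model checking is FPT in every monadically dependent class. That result gives no bound on twin-width, and we do not use it.

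\paragraph*{Overview of the proof of Theorem~\ref{thm:main}}
Arcs and segments share one feature. They can be grouped into \emph{cells}, in each of which an object is described by two coordinates, so that adjacency between two given cells is decided by two comparisons, one for each coordinate. We keep only this information, which we call a \emph{layout}, and forget the geometry. There are then three steps.
\begin{itemize}
  \item Only $2^{O(n)}$ layouts on~$n$ vertices have no large grid in any cell. By the main theorem on ordered graphs~\cite{tww4}, such layouts give bounded twin-width and an FPT algorithm (Lemma~\ref{lem:count}).
  \item Two vertices that are consecutive in one coordinate can be exchanged, unless the neighbourhood of some vertex forms a \emph{wall} between them. We use such exchanges to remove inversions between the two coordinates until we are stuck (Lemmas~\ref{lem:exchange} and~\ref{lem:sort}).
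  \item A grid forces many inversions of consecutive vertices, hence many walls. These form a \emph{transversal pair}, which is known to make model checking hard (Lemma~\ref{lem:grid}).
\end{itemize}

The plan of normalising a representation and then looking for either no grid or a transversal pair is that of~\cite{GKM}, which builds on~\cite{tww8,HP}. Grouping segments by unit squares also comes from~\cite{GKM,tww8}. Bounding twin-width by counting ordered graphs was done by Eppstein~\cite{Eppstein} for strict outerconfluent graphs. What we add is the notion of layout and the exchange argument. Since an exchange need not be realisable geometrically, one argument serves for all the classes.

For comparison, the proof in~\cite{GKM} uses a separate minimisation, transduction, and extraction of transversal pairs for arcs and for segments. It also needs a lemma on grids in incidence matrices, Ramsey theorems for grids and for ordered twin-width, and a construction gluing contraction sequences. The three steps above replace all of this. Case~3 is sketched in the arXiv version of~\cite{GKM} through a reduction to rational lengths, whereas here real lengths cost nothing extra. We rely on the same general theory~\cite{tww1,tww4,DMT24}, except that from~\cite{tww4} we take the characterisation of twin-width by growth instead of the one by grids, and combine it with the Marcus--Tardos theorem.

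\paragraph*{Open problems}
Our argument also shows that bounded twin-width and monadic dependence coincide for axis-parallel unit squares (Remark~\ref{rem:squares}), as anticipated in~\cite{GKM}. It does not settle their question on unit disk graphs, for which we know no suitable layouts.

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$, and~$N(v)$ for the set of vertices adjacent to~$v$. A class is \emph{hereditary} if it is closed under deleting vertices. It is convenient to regard every arc as adjacent to itself, and no segment as adjacent to itself. This only fixes the diagonal of the adjacency matrix, and has no effect on twin-width or on what FO formulas can express.

\subsection{Biorders and grids}
A \emph{biorder} is a finite set with two linear orderings $<_1$ and~$<_2$, pictured as running from left to right and from bottom to top. An \emph{inversion} is a pair of elements on which they disagree. A \emph{vertical cut} splits the set into an initial and a final segment of~$<_1$, its left and right sides. A \emph{horizontal cut} does the same for~$<_2$, and has a lower and an upper side.

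A \emph{$t$-grid}~\cite{GM} in a biorder consists of elements $(b_{i,j})_{i,j\in[t]}$ such that $b_{i,j}<_1 b_{i',j'}$ whenever $i<i'$, and $b_{i,j}<_2 b_{i',j'}$ whenever $j<j'$. Fixing~$i$ gives a \emph{column}, and fixing~$j$ gives a \emph{row}. Any~$k$ columns and~$k$ rows meet in a \emph{$k$-subgrid}.

Up to isomorphism, biorders are permutations, and those without a $t$-grid all avoid one fixed pattern, namely any chosen $t$-grid. The Marcus--Tardos theorem (the former Stanley--Wilf conjecture) thus gives the following.

\begin{theorem}[\cite{MT}]\label{thm:MT}
For each~$t$ there is a~$c$ such that for all~$n$, up to isomorphism, at most~$c^n$ biorders on~$n$ elements have no $t$-grid.
\end{theorem}

\subsection{Twin-width}
We will not need the definition of twin-width~\cite{tww1}. An \emph{ordered graph} is a graph with a linear ordering of its vertices, and forgetting the ordering does not increase twin-width.

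\begin{theorem}[{\cite[Theorem~1]{tww4}}]\label{thm:small}
If a hereditary class of ordered graphs has $2^{O(n)}$ members on~$n$ vertices up to isomorphism, then it has bounded twin-width, and FO model checking is FPT in it.
\end{theorem}

\subsection{First-order logic}\label{sec:FO}
A class~$\Cc$ is \emph{monadically independent} if there is an FO formula $\psi(x,y)$, which may use unary predicates, such that every graph can be produced as follows: take some $G\in\Cc$, interpret the predicates as arbitrary sets of vertices, redefine the edges by~$\psi$, and pass to an induced subgraph. Otherwise~$\Cc$ is \emph{monadically dependent}.

\begin{theorem}\label{thm:hard}
A monadically independent class of graphs has unbounded twin-width~\textup{\cite[Theorem~8.1]{tww1}}. If it is also hereditary, then FO model checking in it is $\aw$-hard~\textup{\cite{DMT24}}.
\end{theorem}

We use a minor variant of the obstruction of~\cite{tww8,GKM}. A \emph{transversal pair of order~$k$} consists of \emph{central} vertices $(b_{i,j})_{i,j\in[k]}$ and vertices $a_s,c_s$ for $s\in[k-1]$, such that
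\[
  b_{i,j}\in N(a_s)\iff i\le s
  \qquad\text{and}\qquad
  b_{i,j}\in N(c_s)\iff j\le s .
\]
Nothing else is required. The next lemma is well known.

\begin{lemma}\label{lem:independent}
A class with transversal pairs of every order is monadically independent.
\end{lemma}
\begin{proof}
Two central vertices have the same first index if and only if they have the same neighbours in $A=\{a_1,\dots,a_{k-1}\}$, and likewise for the second index and $C=\{c_1,\dots,c_{k-1}\}$. Given a graph~$H$ on~$[k]$, let $F=\{b_{i,j}: ij\in E(H)\}$. The formula `some vertex of~$F$ has the same neighbours in~$A$ as~$x$, and the same neighbours in~$C$ as~$y$' defines a copy of~$H$ on $\{b_{i,i}:i\in[k]\}$.
\end{proof}

\section{Delineation of Graphs with Layouts}
A 0--1 matrix with ordered rows and columns is a \emph{staircase} if, after possibly reversing either or both orderings, it is non-decreasing along all rows and columns. These are the classical Ferrers relations (see e.g.~\cite{Cogis}), with prescribed orderings. In a staircase, each column changes value at most once, and any two rows are comparable entrywise. A monotone lattice path separates the zeros from the ones, so there are at most $4\cdot2^{a+b}$ staircases of size $a\times b$.

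Let~$P,Q$ be biorders. A matrix with rows~$P$ and columns~$Q$ is \emph{plain} if it equals $f(S_1,S_2)$, where $f:\{0,1\}^2\to\{0,1\}$ is applied entrywise, and
\begin{itemize}
  \item $S_1$ is a staircase for the ordering~$<_1$ of~$P$ and one of the orderings of~$Q$,
  \item $S_2$ is a staircase for the ordering~$<_2$ of~$P$ and the other ordering of~$Q$.
\end{itemize}
Constant matrices are plain. Being plain is preserved by taking submatrices, by transposing, and by swapping the names of the two orderings of~$P$ or of~$Q$.

\begin{definition}\label{def:layout}
A \emph{$d$-layout} of a graph~$G$ is a partition of~$V(G)$ into non-empty \emph{cells} $P_1,\dots,P_m$, each of which is a biorder, such that:
\begin{enumerate}
  \item for all $i,j\in[m]$, possibly equal, the block $P_i\times P_j$ of the adjacency matrix is plain;
  \item there are~$d$ strictly increasing partial maps from~$[m]$ to~$[m]$ such that every non-zero block is of the form $P_i\times P_{\mu(i)}$ for one of these maps~$\mu$.
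\end{enumerate}
\end{definition}
In algorithms, a layout is stored together with an expression $f(S_1,S_2)$ for each block.

\subsection{Counting layouts without grids}
A layout turns~$G$ into an ordered graph: list the cells from~$P_1$ to~$P_m$, and order each by~$<_1$. Let~$\Oc_{d,t}$ be the class of ordered graphs arising from $d$-layouts in which no cell has a $t$-grid.

\begin{lemma}\label{lem:count}
The class~$\Oc_{d,t}$ has bounded twin-width, and FO model checking is FPT in it.
\end{lemma}
\begin{proof}
A $d$-layout restricts to any induced subgraph once empty cells are discarded, so~$\Oc_{d,t}$ is hereditary. Up to isomorphism, a member with~$n$ vertices is determined by the following data.
\begin{itemize}
  \item The sequence of cell sizes. There are at most~$2^n$ choices.
  \item The ordering~$<_2$ in each cell. By Theorem~\ref{thm:MT}, there are at most $\prod_i c^{|P_i|}=c^n$ choices.
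  \item The~$d$ maps. Each is determined by its domain and image, so has at most~$4^n$ choices.
  \item For each map~$\mu$, the blocks $P_i\times P_{\mu(i)}$. Given biorders of sizes~$a$ and~$b$, there are at most $16\cdot2\cdot(4\cdot2^{a+b})^2=2^9\,4^{a+b}$ plain matrices. As~$\mu$ is injective, its blocks together have at most $2^{9n}4^{2n}=2^{13n}$ choices.
\end{itemize}
The total is at most $(2c)^n\,2^{15dn}$, and Theorem~\ref{thm:small} applies.
\end{proof}

\subsection{Sorting a layout}
Let~$p,p'$ be consecutive for~$<_1$ in a cell~$P$, and let $(X,X')$ be the vertical cut of~$P$ between them. A vertex $w\in V(G)$ is a \emph{wall} between~$p$ and~$p'$ if every horizontal cut of~$P$ separating~$p$ from~$p'$ has a side~$Z$ such that
\[
  N(w)\cap Z=X\cap Z \qquad\text{or}\qquad N(w)\cap Z=X'\cap Z .
\]
Thus the neighbourhood of~$w$ follows the vertical cut, either all the way up or all the way down. Walls between vertices consecutive for~$<_2$ are defined by swapping the roles of the two orderings.

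\begin{lemma}\label{lem:exchange}
In a $d$-layout of~$G$, let~$p,p'$ be consecutive in one ordering of a cell~$P$, with no wall between them. Then exchanging~$p$ and~$p'$ in that ordering gives a $d$-layout of~$G$, which can be computed in polynomial time.
\end{lemma}
\begin{proof}
By symmetry, the ordering is~$<_1$. We only need to check that the blocks remain plain. Consider a block $f(S_1,S_2)$ with rows~$P$. Call a column~$q$ \emph{live} at $u\in P$ if the entry $S_1(u,q)$ matters, that is, if $f(0,S_2(u,q))\neq f(1,S_2(u,q))$. We claim that
\begin{equation}\label{eq:live}
  \text{if $q$ is live at both $p$ and $p'$, then } S_1(p,q)=S_1(p',q).
\end{equation}
Otherwise, column~$q$ of~$S_1$ is the indicator vector of~$X$ or of~$X'$. Take any horizontal cut separating~$p$ from~$p'$. Column~$q$ of~$S_2$ changes value at most once along~$<_2$, so it has a constant value~$\beta$ on one side~$Z$ of this cut. Since~$Z$ contains~$p$ or~$p'$, we have $f(0,\beta)\neq f(1,\beta)$. Hence, on~$Z$, column~$q$ of the block equals column~$q$ of~$S_1$ or its negation. This makes~$q$ a wall, a contradiction.

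Rows~$p$ and~$p'$ of~$S_2$ are comparable entrywise, and whether~$q$ is live at~$u$ depends only on the bit $S_2(u,q)$. Therefore the set of columns live at~$p$ and the set of columns live at~$p'$ are nested. Up to renaming, every column live at~$p$ is live at~$p'$. Now overwrite row~$p$ of~$S_1$ with row~$p'$. By~\eqref{eq:live}, no entry that matters is altered, so $f(S_1,S_2)$ is unchanged. The new~$S_1$ is a staircase in which the consecutive rows~$p,p'$ are equal, so it is still a staircase when they are exchanged.

The block thus remains plain when~$p,p'$ are exchanged in its rows, the biorder on its columns being left as it is. Apply this to all blocks with rows~$P$, and then to the transposes of all blocks with columns~$P$. In particular the block $P\times P$ is treated twice, once on each side.
\end{proof}

A layout is \emph{sorted} if, whenever two vertices form an inversion and are consecutive in an ordering of their cell, there is a wall between them for that ordering.

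\begin{lemma}\label{lem:sort}
Any $d$-layout of~$G$ can be turned in polynomial time into a sorted $d$-layout of~$G$ with the same partition into cells.
\end{lemma}
\begin{proof}
While some inversion violates the condition, exchange it by Lemma~\ref{lem:exchange}. This removes one inversion and creates none, so there are at most $|V(G)|^2$ steps. Walls can be detected in polynomial time directly from their definition.
\end{proof}

\subsection{Grids in sorted layouts}
\begin{lemma}\label{lem:grid}
If a cell~$P$ of a sorted layout of~$G$ has a $144k$-grid, then~$G$ has a transversal pair of order~$k$ with all central vertices in~$P$.
\end{lemma}
\begin{proof}
Say that the columns of a $t$-grid~$B$ are \emph{visible} if, numbering them either from the left or from the right, for each $s\in[t-1]$ the union of the first~$s$ columns is $N(w)\cap B$ for some vertex~$w$. Visibility of rows is defined symmetrically, and both properties pass to subgrids. We show that every $12k$-grid in~$P$ has a $k$-subgrid with visible columns.

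Fix a horizontal cut of~$P$ with~$6k$ rows of the grid on each side. For each $i\in[4k]$, walk through~$P$ along~$<_1$, from a grid element of column $3i-2$ above the cut to one of column $3i-1$ below it. Some step goes from above the cut to below it. Its two ends form an inversion and are consecutive for~$<_1$, so there is a wall~$w_i$ between them. Their vertical cut has all columns up to $3i-3$ on its left, and all columns from~$3i$ onwards on its right.

Each~$w_i$ is of one of four kinds: the side~$Z$ of the fixed horizontal cut is the upper or the lower one, and within~$Z$, the vertex~$w_i$ is adjacent exactly to the left or exactly to the right side of its vertical cut. Choose $i_1<\dots<i_k$ whose walls are of the same kind. Let~$B$ be the subgrid formed by the columns $3i_1,\dots,3i_k$ and any~$k$ rows in~$Z$. For $s\in[k-1]$, the vertical cut of~$w_{i_{s+1}}$ has exactly~$s$ columns of~$B$ on its left. So either $N(w_{i_{s+1}})\cap B$ consists of the~$s$ leftmost columns for all~$s$, or it consists of the $k-s$ rightmost columns for all~$s$. In both cases the columns of~$B$ are visible.

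A $144k$-grid thus has a $12k$-subgrid with visible columns. By the same argument with the orderings swapped, this in turn has a $k$-subgrid whose rows are visible too. Together with the vertices witnessing visibility, it is a transversal pair of order~$k$.
\end{proof}

The dichotomy for layouts now follows.

\begin{theorem}\label{thm:dichotomy}
Fix~$d$. Let~$\Lc$ be a family of sorted $d$-layouts, and~$\Cc$ the class of their graphs. Then one of the following holds.
\begin{enumerate}
  \item[(a)] The class~$\Cc$ has bounded twin-width and is monadically dependent, and FO model checking is FPT for graphs given with a layout from~$\Lc$.
  \item[(b)] For every~$k$, some layout in~$\Lc$ has a transversal pair of order~$k$ with all central vertices in one cell. The class~$\Cc$ is monadically independent and has unbounded twin-width.
\end{enumerate}
\end{theorem}
\begin{proof}
If for some~$t$ no cell of a layout in~$\Lc$ has a $t$-grid, then all the associated ordered graphs are in~$\Oc_{d,t}$, and (a) follows from Lemma~\ref{lem:count} and Theorem~\ref{thm:hard}. Otherwise (b) follows from Lemmas~\ref{lem:grid} and~\ref{lem:independent} and Theorem~\ref{thm:hard}.
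\end{proof}

\section{Delineation of Circular Arc Graphs}
\begin{lemma}\label{lem:arcs}
Every circular arc graph has a $4$-layout, computable in polynomial time.
\end{lemma}
\begin{proof}
Compute a representation by arcs~\cite{Tucker}, taking as usual all endpoints distinct. Open the circle at a point~$o$ which is not an endpoint, so that it is linearly ordered clockwise. Each arc~$u$ runs clockwise from~$l(u)$ to~$r(u)$. The cells are the set~$I$ of arcs avoiding~$o$ and the set~$J$ of arcs containing~$o$, omitting either if it is empty. In both, $<_1$ compares~$l$ and~$<_2$ compares~$r$.

In any block, the conditions $l(u)<r(v)$ and $r(u)>l(v)$ on row~$u$ and column~$v$ define staircases~$S_1$ and~$S_2$ of the required form. The block $I\times I$ is $S_1\wedge S_2$, the blocks $I\times J$ and $J\times I$ are $S_1\vee S_2$, and $J\times J$ is constant. Finally, we use one partial map for each of the four blocks.
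\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case 1]
Apply Theorem~\ref{thm:dichotomy} to the sorted layouts that Lemmas~\ref{lem:arcs} and~\ref{lem:sort} compute for the graphs of~$\Cc$. In case~(a), twin-width is bounded and model checking is FPT. In case~(b), twin-width is unbounded, and model checking is $\aw$-hard by Theorem~\ref{thm:hard}.
\end{proof}

\section{Delineation of Axis-Parallel Segment Graphs}
Case~2 of Theorem~\ref{thm:main} is case~3 with $L=\{1\}$, so we consider any finite~$L$. After scaling by a fixed integer, $L\subseteq[2,\lambda]$ for some integer~$\lambda$. The \emph{anchor} of a segment is its left or bottom endpoint. For the algorithmic claims, we make the usual assumption that coordinates can be added, compared, and rounded in polynomial time.

\begin{lemma}\label{lem:segments}
There is a~$d$, depending only on~$L$, such that the intersection graph of any non-degenerate family of axis-parallel segments with lengths in~$L$ has a $d$-layout in which each cell consists of parallel segments. It can be computed from the family in polynomial time.
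\end{lemma}
\begin{proof}
Encode the direction and length of a segment by a number $\tau\in[2|L|]$. If its anchor is~$(x,y)$, give it the label $(\lfloor x\rfloor,\lfloor y\rfloor,\tau)\in\Z^3$. Segments with the same label form a cell, and cells are listed in lexicographic order of labels. In a cell, $<_1$ and~$<_2$ compare the $x$- and $y$-coordinates of anchors, with ties broken arbitrarily.

The anchors of intersecting segments differ by at most~$\lambda$ in each coordinate, so their labels differ by one of at most $d=4|L|(2\lambda+1)^2$ vectors. Translation by any vector preserves the lexicographic order, and hence defines a strictly increasing partial map on cells. This gives the second condition of Definition~\ref{def:layout}.

A block between cells of the same direction is zero, by non-degeneracy. Up to transposition, any other block has as rows a cell of horizontal segments of length~$\ell$, and as columns a cell of vertical segments of length~$\ell'$. Two such segments, anchored at~$(x,y)$ and~$(x',y')$ respectively, meet if and only if
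\begin{equation}\label{eq:meet}
  0\le x'-x\le\ell \qquad\text{and}\qquad 0\le y-y'\le\ell' .
\end{equation}
Within the block, any two values of $x'-x$ differ by less than $2\le\ell$. So one of the inequalities $0\le x'-x$ and $x'-x\le\ell$ holds throughout the block. The other defines a staircase~$S_1$ for the orderings~$<_1$. In the same way, the condition on $y-y'$ defines a staircase~$S_2$ for the orderings~$<_2$, and the block is $S_1\wedge S_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases 2 and 3]
Apply Theorem~\ref{thm:dichotomy} to the sorted layouts that Lemmas~\ref{lem:segments} and~\ref{lem:sort} produce from all representations of graphs in~$\Cc$. In case~(a), twin-width is bounded and model checking is FPT. In case~(b), twin-width is unbounded, and it remains to prove that model checking is $\aw$-hard even when a representation is supplied.

In the transversal pairs given by~(b), the central segments are parallel. Each~$a_s$ and~$c_s$ meets~$b_{1,1}$, so is perpendicular to them. The pair therefore induces the bipartite graph~$T_k$ having only the edges prescribed by the definition. Let~$\Tc$ be the class of induced subgraphs of all the~$T_k$. We have $\Tc\subseteq\Cc$ as~$\Cc$ is hereditary, and model checking in~$\Tc$ is $\aw$-hard by Lemma~\ref{lem:independent} and Theorem~\ref{thm:hard}. It is thus enough to compute, in polynomial time, a representation of any given $H\in\Tc$. We use essentially the drawing of~\cite{tww2,GKM}.

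The graph~$H$ has a bipartition $(B,\,A\uplus C)$ in which the neighbourhoods of the vertices of~$A$ form a chain under inclusion, and so do those of~$C$. To find one, first put the isolated vertices in~$B$. At most two components remain, one for each chain, so there are at most four bipartitions to try. For each, look for~$A$ and~$C$ by properly 2-colouring the graph which joins two vertices outside~$B$ when their neighbourhoods are incomparable.

Using the two chains, choose distinct rationals $x_v\in(0,1)$ for $v\in A\cup B$, and distinct rationals $y_v\in(0,1)$ for $v\in B\cup C$, such that for all $a\in A$, $b\in B$, and $c\in C$,
\[
  ab\in E(H)\iff x_b<x_a
  \qquad\text{and}\qquad
  bc\in E(H)\iff y_c<y_b .
\]
Set $y_a=0$ for $a\in A$, and choose distinct rationals $x_c\in(1,2)$ for $c\in C$. Fix $\ell\in L$, and represent each~$v$ by the segment of length~$\ell$ anchored at $(x_v,y_v)$, horizontal if $v\in B$ and vertical otherwise. Parallel segments lie on distinct lines, and by~\eqref{eq:meet} the intersection graph is~$H$.
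\end{proof}

\begin{remark}\label{rem:squares}
Consider axis-parallel rectangles with both side lengths in~$L$, each regarded as adjacent to itself. Anchor them at their bottom-left corners, and let~$\tau$ encode width and height. Condition~\eqref{eq:meet} becomes $-w'\le x'-x\le w$ and $-h'\le y'-y\le h$, for rectangles of sizes $w\times h$ and $w'\times h'$, and it now describes every block. The proof of Lemma~\ref{lem:segments} then gives $d$-layouts with~$d$ depending only on~$L$. By Lemma~\ref{lem:sort} and Theorem~\ref{thm:dichotomy}, a class of intersection graphs of such rectangles has bounded twin-width if and only if it is monadically dependent.
\end{remark}

\end{document}
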